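# Optimal distance scaling of re-encoding quantum repeaters with a fixed number of matter qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A few matter qubits can emit photonic codes that carry a qubit through a long chain of lossy links. Existing performance analyses compare particular graph states and generation schemes, which leaves open how well the same hardware could do with the best code. Here, we determine the optimal dependence on the distance $L$ for repeaters that decode and re-encode at every node. We prove that any $N$-photon code emitted by a fixed number of matter qubits has infidelity at least $\exp[-O(\sqrt{N\ln N})]$ under photon loss, for arbitrary encoders and decoders. The effective secret key rate is consequently at most $(\ln L)^{-2+o(1)}$. We attain this exponent with one emitter, four ancillary qubits and no delay line, whereas the standard tree and repeater-graph-state protocols are limited to $O[(\ln L)^{-3}]$. We also give a receiver that exceeds the optimized 1000 km rates of Zhan et al. at all four of their tabulated operating points.

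## 1 Introduction

A one-way quantum repeater protects a qubit against loss by encoding it into many photons and renewing the encoding at each node. Protocols based on repeater graph states (RGS) [1] and tree graph states [2] are attractive because a single emitter can generate these states deterministically, with the help of ancillary matter qubits [3] or a delayed feedback [4]. Zhan, Hilaire, Barnes, Economou and Sun [5] compared the four combinations of protocol and generation scheme, and identified numerically which gives the highest key rate per matter qubit.

Later work has enlarged the list of candidates. It includes trees generated from the top down [6], trees concatenated with an outer code [7], and concatenated ring codes, whose number of matter qubits grows with the concatenation depth [8]. Constant-rate repeaters exist if the node size may grow with distance [9]. Most recently, Lumia et al. [10] found that random Clifford encoders on a fixed emitter register have a failure floor that further photons do not remove. These works evaluate specific codes or ensembles. To our knowledge, the best scaling available to a fixed register has not been determined.

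In this paper, we optimize over all codes, generation sequences and receivers. For any fixed number $n\ge5$ of matter qubits per node, and noise below an explicit threshold, the best effective key rate of a re-encoding repeater is

$$R_{\rm eff}=(\ln L)^{-2+o(1)}.\tag{1}$$

The upper bound rests on a square-root law for sequentially emitted codes. Its counting step adapts an argument of Wang [11], who showed that a classical width-$w$ branching program estimates the weight of an $N$-bit string with best additive error $N/2-\Theta(\sqrt{Nw})$. A quantum register has a continuum of states and may correct errors only approximately. Our main technical step is a substitute for the width that handles both features.

Section 2 recalls the existing protocols and defines the class that we optimize over. Section 3 fixes the figure of merit and the noise model. Section 4 states the bounds and compares the protocols, and Section 5 discusses their scope. The proofs are in the appendices.

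## 2 Review of repeater protocols and their generation schemes

### 2.1 Graph-state-based protocols

In the tree repeater [2], a node stores the first surviving first-level photon in a spin. It measures the other photons, using indirect measurements [12] to replace lost ones, and teleports the stored qubit into a new tree. In the RGS repeater [1], each source sends half of a graph state in each direction, and intermediate stations join the halves by photonic Bell measurements. The parity code [13,14], which is locally equivalent to a tree of depth two, is a third common choice.

### 2.2 Sequential generation and re-encoding repeaters

A small register emits matrix product states of small bond dimension [15,16]. This is the only property of the generation scheme that our upper bound uses.

We call a chain a *re-encoding repeater with $n$ matter qubits* if it runs independent, identical rounds, possibly overlapping in time, in which each node performs two operations.

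1. **Receiver.** The node applies an arbitrary quantum instrument to the incoming photons. Its quantum output consists of at most $n$ qubits.
2. **Encoder.** A register of at most $n$ qubits emits photons one at a time, with arbitrary gates, measurements and feed-forward in between. The receiver's output is transferred into the register at a single point of this sequence. Emitted photons do not return.

Classical messages may travel forward without restriction. Alice and Bob may have unlimited quantum memory and use two-way post-processing. The code need not be a stabilizer code, and it may carry several logical qubits.

The ancilla-assisted tree repeater belongs to this class. So does a feedback-assisted one, if the photons stored in the loop are counted in $n$. Appendix C treats the RGS geometry.

## 3 Figure of merit for repeater performance

Let $m\ge1$ nodes be spaced by $L_0=L/(m+1)$. If a round yields $K$ secret bits and is repeated with period $T$, the effective key rate of Refs. [2,5] is

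$$R_{\rm eff}=\frac{K}{T}\,\frac{1}{mn}\,\frac{L}{L_{\rm att}},\tag{2}$$

where $L_{\rm att}$ is the attenuation length. For the six-state protocol, $K=rP_{\rm succ}$, with $r$ the secret fraction and $P_{\rm succ}$ the heralded success probability. We write $\Lambda=\ln(L/L_{\rm att})$.

Each matter qubit emits at most one photon per time $t_P$. Photons are lost independently with probability

$$\mu=1-(1-\mu_{\rm coup})e^{-L_0/L_{\rm att}},\tag{3}$$

where $\mu_{\rm coup}>0$ is the coupling loss. Any delay line adds to $L_0$ in this formula. Our upper bounds assume no other imperfection.

For achievable rates we use the error model of Ref. [5]. Gates, measurements and ancillary qubits are error-free. Each of the $N$ photons is independently depolarized with probability

$$\varepsilon\le\varepsilon_{\rm depol}+\frac{3T}{4Nt_{\rm coh}},\tag{4}$$

where the two terms describe the channel and the emitter's finite coherence time. A bit flip and a phase flip each have probability $p=2\varepsilon/3$. A photon that is to be stored in a spin has duration $\beta t_P$. The times $t_{\rm CZ}$, $t_H$ and $t_M$ are those of a spin–spin gate, a Hadamard gate and a spin measurement.

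## 4 Repeater performance limits and comparison

### 4.1 Tree and RGS repeaters

We first extract the distance dependence of the protocols compared in Ref. [5]. Each has three size parameters that must all grow like $\Lambda$, which gives the following bound (Appendix A).

**Proposition 1.** *At any fixed node spacing, the tree and RGS repeaters of Ref. [5] have $R_{\rm eff}=O(t_P^{-1}\Lambda^{-3})$, for all depths and branching parameters and for both generation schemes.*

### 4.2 Upper bound for all codes

The next result says that the photons of a sequentially emitted code always leak information with a probability that is not too small.

**Theorem 1.** *Let $\psi$ be a pure state of a qubit $\mathsf R$ and $N$ photons of any finite dimension. Suppose that, for every $t$, the reduced state of the first $t$ photons has rank at most $D$. For $0<\mu<1$, put*

$$g=2+\frac{\ln(16ND^6)}{\ln(1/\mu)},\qquad d=\sqrt{N(D^2g+1)}.\tag{5}$$

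*Then some set $J$ of photons satisfies*

$$\mu^{|J|}\,\Big\|\psi_{\mathsf RJ}-\tfrac12 I\otimes\psi_J\Big\|_1\ge\tfrac14\mu^{d}.\tag{6}$$

**Corollary 1.** *(a) If an $n$-qubit register encodes a qubit into $N$ photons, each lost with probability $\mu$, then every decoder has entanglement infidelity at least $\mu^{2d}/256$, with $D=2^{n+1}$. (b) A code whose encoded Bell pair satisfies the rank condition has distance at most $\sqrt{N(2D^2+1)}$.*

Both statements are proved in Appendix B. The parity code has constant $D$ and distance $\sqrt N$, so the power of $N$ in (b) is optimal.

A power of $D$ is also needed. Concatenating the five-qubit code $h$ times gives length $5^h$ and distance $3^h$. Depth-first emission of this code uses $O(h)$ qubits, so $D=2^{O(h)}$.

In Appendix C we show that the leakage in Eq. (6) accumulates along the chain, whatever the nodes do. This gives our main upper bound.

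**Theorem 2.** *There are constants $C$ and $\Lambda_0$, depending only on $\mu_{\rm coup}$, such that for $\Lambda\ge\Lambda_0$ every re-encoding repeater with $n$ matter qubits and any node spacing satisfies*

$$R_{\rm eff}\le\frac{C\,n4^n}{t_P}\,\frac{(\ln\Lambda)^2}{\Lambda^2}.\tag{7}$$

In particular, improving on $\Lambda^{-2}$ by any fixed power of $\Lambda$ requires $n=\Omega(\ln\ln L)$.

### 4.3 A protocol that attains the optimal exponent

We concatenate four repetition codes in alternating bases. This is the series–parallel amplification of Moore and Shannon [17], and its first two levels form a parity code. The two inner levels stay small, and the two outer levels have lengths close to $\Lambda$.

The code is emitted depth first and decoded in the same order, so no photon has to be delayed. Each node alternates between receiving and sending, and the same qubits serve both tasks. The time per photon is at most a constant $\tau$, which is a fixed multiple of $\beta t_P+t_{\rm CZ}+t_H+t_M$.

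**Theorem 3.** *Fix $L_0$, let $p=\frac23(\varepsilon_{\rm depol}+3\tau/4t_{\rm coh})\le\frac12$, and suppose that*

$$z=\mu+2(1-\mu)\sqrt{p(1-p)}<\tfrac12 .\tag{8}$$

*Then, for large $L$, a re-encoding repeater with one emitter, four ancillary qubits and no delay line achieves*

$$R_{\rm eff}\ge\frac{c\,L_0}{\tau L_{\rm att}}\,\frac{1}{\Lambda^2(\ln\Lambda)^{\kappa}\ln\ln\Lambda},\qquad \kappa=\frac{\ln[1/(1-z)]}{\ln[(1-z)/z]},\tag{9}$$

*where $c>0$ depends only on $z$. The end-to-end fidelity tends to one.*

The proof is in Appendix D. Without depolarization, Eq. (8) becomes the no-cloning limit $\mu<1/2$. Theorems 2 and 3 together give Eq. (1). Compared with Proposition 1, the rate improves by a factor $\Lambda^{1-o(1)}$.

### 4.4 Performance at 1000 km

The four-level code is designed for the asymptotic regime. At 1000 km we use two levels and a simpler receiver.

The tree receiver commits to the first photon that it stores. If one of that photon's children then turns out to be unmeasurable, the round fails, and a third tree level is needed to make this rare. Our receiver instead measures the spin, which removes the damaged branch, and tries again on the next branch. One receiving spin then corrects every loss pattern that the parity code can correct. Serial decoding with few matter qubits has been studied before [18], and the heralded storage step is that of Ref. [2].

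Table 1 evaluates this receiver on the depth-two tree $\{20,5\}$, with $m=332$, $n=3$ and the parameters of Ref. [5]. The entries follow from the closed-form bounds in Appendix E. We used no simulation and did not optimize the geometry.

**Table 1.** Rates at $L=1000$ km for the four combinations of linewidth $\gamma=1/t_P$ and coherence time tabulated in Ref. [5]. The last column is the best of the four optimized schemes reported there.

| $\gamma/2\pi$ | $t_{\rm coh}$ | Generation | $T$ at most | $r$ at least | $R_{\rm eff}$ at least | Ref. [5] |
|---|---|---|---|---|---|---|
| 2 GHz | 13 ms | ancilla | 2.93 μs | 0.50 | **4.8 kHz** | 1.4 kHz |
| 100 GHz | 4 μs | feedback | 36.8 ns | 0.19 | **147 kHz** | 104.8 kHz |
| 170 MHz | 1 s | ancilla | 11.8 μs | 0.51 | **1.2 kHz** | 0.988 kHz |
| 100 GHz | 1 s | feedback | 36.8 ns | 0.51 | **395 kHz** | 151.1 kHz |

The gains range from 1.2 to 3.4. References [6–8] use different hardware or cost assumptions, and we make no numerical comparison with them.

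## 5 Conclusions and Discussions

We have determined the optimal distance exponent of re-encoding repeaters with a fixed number $n\ge5$ of matter qubits. The standard tree and RGS protocols fall short of it by at least one power of $\ln L$. Four levels of repetition coding attain it. Non-Clifford gates, approximate codes, higher-dimensional photons and adaptive generation cannot improve it.

The upper and lower bounds still differ by powers of $\ln\ln L$, and we have not determined the optimal exponent for $n\le4$. The achievable rates also rely on the error-free gates and ancillas assumed in Ref. [5]. With noisy gates, the decoded qubit would need its own protection inside the node.

Theorem 2 does not cover two-way signaling during distribution. Nor does it cover nodes that relay a code larger than their memory without decoding it. Results on fault-tolerant one-dimensional circuits [19] suggest that such architectures can scale differently.

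Theorem 1 makes no reference to repeaters. It limits the loss tolerance of any code emitted by a small register, including encoded resource states for photonic computation.

## Appendix A: Distance scaling of the tree and RGS repeaters

Reference [5] uses $P_{\rm succ}=P_1^{m+1}$, with

$$P_1^{\rm tree}=\big[(1-\mu+\mu R_1)^{b_0}-(\mu R_1)^{b_0}\big](1-\mu+\mu R_2)^{b_1},$$

$$P_1^{\rm RGS}=\big[1-(1-P_{\rm BSM})^{N_b/2}\big]R_0^2\,(1-\mu+\mu R_1)^{b_0(N_b-2)}.$$

Here $b_i$ are the branching parameters, set to zero beyond the depth of the tree, $N_b$ is the number of RGS branches, and $P_{\rm BSM}\le1/2$. The indirect-measurement probabilities obey

$$1-R_i=\big[1-(1-\mu)(1-\mu+\mu R_{i+2})^{b_{i+1}}\big]^{b_i}\ge\mu^{b_i}.$$

For the tree, the bracket in $P_1^{\rm tree}$ is nondecreasing in $R_1$, so it is at most $1-\mu^{b_0}$. It is also at most $1-\mu(1-R_1)\le1-\mu^{b_1+1}$. If $b_1\ge1$, the last factor is at most $1-\mu^{b_2+1}$.

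For the RGS, the three factors are at most $1-2^{-N_b/2}$, $1-\mu^{b_0}$ and, when $N_b>2$ and $b_0\ge1$, $1-\mu^{b_1+1}$.

Put $\mu_*=\min(\mu_{\rm coup},1/2)$. Let $j=\min(b_0,b_1,b_2)$ for the tree and $j=\min(N_b,b_0,b_1)$ for the RGS. In both cases $1-P_1\ge\mu_*^{j+1}$, and the single emitter needs a time $T\ge t_P\max(1,j^3)$.

If $\mu_*^{j+1}\ge m^{-1/2}$, then $P_{\rm succ}\le e^{-\sqrt m}$. Otherwise $j=\Omega(\ln m)$. At fixed spacing $\ln m=\Lambda+O(1)$, and Proposition 1 follows. ∎

## Appendix B: Proof of the square-root law

### B.1 Cost of a set of photons

Let $H_t$ be the support of $\psi$ on the first $t$ photons, with $H_0=\mathbb C$. Then $\dim H_t\le D$, and $H_{t+1}$ is contained in the tensor product of $H_t$ with photon $t+1$.

Let $E$ be any finite auxiliary system and $X$ any operator on $H_t\otimes E$. For $S\subseteq[t]=\{1,\dots,t\}$, let $X^S$ be the result of tracing out the photons in $[t]\setminus S$. The system $E$ is always kept. Define the norm

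$$\nu_t(X)=\max_{J\subseteq[t]}\mu^{|J|}\|X^J\|_1 .$$

We write $S\in\mathcal C_t(a,\delta)$, and say that $S$ has cost $a$ with error $\delta$, if

$$\|X^S\|_1\le\mu^{-a}\nu_t(X)+\delta\|X\|_1\quad\text{for all }E\text{ and }X.\tag{10}$$

This property is preserved when $a$ or $\delta$ increases.

**Lemma 1.** *If $S\in\mathcal C_t(a,\delta)$, then $S\in\mathcal C_{t+1}(a,\delta)$ and $S\cup\{t+1\}\in\mathcal C_{t+1}(a+1,\delta)$.*

*Proof.* Let $X$ act on $H_{t+1}\otimes E$. For the first claim, apply Eq. (10) to ${\rm tr}_{t+1}X$. Its trace norm is at most $\|X\|_1$, and $\nu_t({\rm tr}_{t+1}X)\le\nu_{t+1}(X)$.

For the second claim, regard photon $t+1$ as part of $E$. The norm $\nu_t$ then equals $\max_{J\subseteq[t]}\mu^{|J|}\|X^{J\cup\{t+1\}}\|_1$, which is at most $\mu^{-1}\nu_{t+1}(X)$. ∎

The next lemma takes the place of the width of a classical program. It shows that a cost can be lowered at all but a few values. Put $\zeta=1/(8N)$.

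**Lemma 2.** *For each $t$ there is a set of at most $D^2g$ exceptional integers such that, for every other integer $a\ge1$ and every $\delta\le1$,*

$$\mathcal C_t(a,\delta)\subseteq\mathcal C_t(a-1,\delta+\zeta).$$

*Proof.* The operators on $H_t$ form a complex space of dimension at most $D^2$. By John's theorem [20], every norm on a $q$-dimensional space is within a factor $\sqrt q$ of an inner-product norm. Hence there is an inner-product norm $|\cdot|$ with

$$|Y|\le\nu_t(Y)\le D|Y|.$$

Choose a Hilbert–Schmidt orthonormal basis $\{e_i\}$ that is also orthogonal in this inner product, and put $w_i=|e_i|$. Then $\|e_i\|_1\le\sqrt D$ and $\nu_t(e_i)\le Dw_i$. The coefficients of $Y=\sum_iy_ie_i$ satisfy $|y_i|\le\|Y\|_1$ and $w_i|y_i|\le\nu_t(Y)$.

These bounds extend to $X=\sum_ie_i\otimes X_i$. Given $i$, choose a unitary $U$ on $E$ with ${\rm tr}(UX_i)=\|X_i\|_1$, and take $Y={\rm tr}_E[(I\otimes U)X]$. Since $\|Y^J\|_1\le\|X^J\|_1$ for every $J$, we get

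$$\|X_i\|_1\le\|X\|_1,\qquad w_i\|X_i\|_1\le\nu_t(X).\tag{11}$$

Call $a$ exceptional if some $w_i$ satisfies

$$\zeta\mu^aD^{-3}<w_i<2D^{5/2}\mu^{a-1}.$$

For a given $i$, this confines $a$ to an interval of length $1+\ln(2D^{11/2}/\zeta)/\ln(1/\mu)$. That interval contains at most $g$ integers, so at most $D^2g$ integers are exceptional.

If $a$ is not exceptional, write $X=X'+X''$. Here $X'$ collects the terms with $w_i\ge2D^{5/2}\mu^{a-1}$, and $X''$ those with $w_i\le\zeta\mu^aD^{-3}$. Each part has at most $D^2$ terms, so Eq. (11) gives

$$\|X'\|_1\le\tfrac12\mu^{-(a-1)}\nu_t(X),\qquad\nu_t(X'')\le\zeta\mu^a\|X\|_1 .$$

Let $S\in\mathcal C_t(a,\delta)$. Apply Eq. (10) to $X''$ and use $\|X''\|_1\le\|X\|_1+\|X'\|_1$:

$$\begin{aligned}\|X^S\|_1&\le\|X'\|_1+\mu^{-a}\nu_t(X'')+\delta\|X''\|_1\\&\le(1+\delta)\|X'\|_1+(\delta+\zeta)\|X\|_1\\&\le\mu^{-(a-1)}\nu_t(X)+(\delta+\zeta)\|X\|_1 .\qquad∎\end{aligned}$$

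### B.2 Proof of Theorem 1

We now use a counting argument modeled on Ref. [11]. Let $\mathcal U_t$ be the set of pairs $(a,b)\in\{0,\dots,\lfloor d\rfloor\}^2$ for which some $S\subseteq[t]$ satisfies

$$S\in\mathcal C_t(a,t\zeta),\qquad[t]\setminus S\in\mathcal C_t(b,t\zeta).$$

The set $\mathcal U_0$ is the whole square, because $\nu_0=\|\cdot\|_1$. Within the square, each $\mathcal U_t$ is closed under increasing $b$.

A pair $(a,b)\in\mathcal U_t$ also belongs to $\mathcal U_{t+1}$ in either of two cases.

- If $a\ge1$ is not exceptional at time $t$, lower the cost of $S$ by Lemma 2, and add the new photon to $S$ by Lemma 1.
- If $(a,b-1)\in\mathcal U_t$, take the corresponding partition and add the new photon to the complement of $S$.

A pair can therefore drop out only if $a$ is zero or exceptional and $b$ is minimal for that $a$. At most $D^2g+1$ pairs drop out per step. Hence

$$|\mathcal U_N|\ge(\lfloor d\rfloor+1)^2-N(D^2g+1)>0 .$$

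Thus the photons split into two sets $S$ and $S^c$, each of cost $d$ with error $1/8$.

Take $E=\mathsf R$ and $X=\psi-\frac12I\otimes\psi_{[N]}$, so that $\|X\|_1\le2$. Equation (10) gives

$$\max\big(\|X^S\|_1,\|X^{S^c}\|_1\big)\le\mu^{-d}\nu_N(X)+\tfrac14 .\tag{12}$$

The left side is at least $1/2$. To see this, suppose that $\|X^S\|_1<1/2$. Then $\psi_{\mathsf RS}$ has root fidelity above $3/4$ with $\frac12I\otimes\psi_S$. By Uhlmann's theorem, some operation on $S^c$ produces a qubit whose joint state with $\mathsf R$ has Bell fidelity above $9/16$. Applied to $\frac12I\otimes\psi_{S^c}$, the same operation gives Bell fidelity $1/4$. Therefore $\frac12\|X^{S^c}\|_1>5/16$.

Equation (12) now yields $\nu_N(X)\ge\mu^d/4$, which is Eq. (6). ∎

### B.3 Proof of Corollary 1

(a) Let the input be half of a Bell pair with $\mathsf R$. Resolve every operation of the encoder into single Kraus operators, and condition on all their indices. Revealing these indices can only help the decoder.

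Just after photon $t$ is emitted, the first $t$ photons are purified by the register together with, at most, $\mathsf R$. Their rank is therefore at most $2^{n+1}$. Later operations do not act on these photons and cannot enlarge their support. So Theorem 1 applies to each conditional final state $\psi$.

Take $J$ from Eq. (6), and put $\theta=\|X^J\|_1$. With probability $\mu^{|J|}$ all of $J$ is lost. Let $e$ be the infidelity conditioned on this event. By Uhlmann's theorem, there is a state $\omega$ with $\|\psi_{\mathsf RJ}-\frac12I\otimes\omega\|_1\le2\sqrt e$. Tracing out $\mathsf R$ gives $\|\psi_J-\omega\|_1\le2\sqrt e$, so $\theta\le4\sqrt e$. The infidelity is thus at least

$$\mu^{|J|}\theta^2/16\ge(\mu^{|J|}\theta)^2/16\ge\mu^{2d}/256 .$$

(b) For a code of distance $d_c$, we have $X^J=0$ whenever $|J|<d_c$. Hence $2\mu^{d_c}\ge\mu^d/4$ for every $\mu$. Letting $\mu\to0$ sends $g\to2$ and gives the claim. ∎

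## Appendix C: Upper bound on the key rate

### C.1 Decay of entanglement along the chain

For qubit channels, concurrence decays multiplicatively under composition [21]. Our nodes may pass on several qubits, so we use instead

$$f(\rho)=({\rm tr}\sqrt\rho)^2-{\rm tr}\rho=\sum_{i\ne j}\sqrt{\lambda_i\lambda_j},$$

where $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of $\rho$. This function is homogeneous of degree one.

Set $\mu=\mu_{\rm coup}$, and regard all further loss and photon noise as part of the next receiver. Pad each block with dummy photons to the length $N=\lfloor nT/t_P\rfloor$. We may assume $N\ge1$.

Work in the entanglement-based picture. Resolve all operations into single Kraus operators, and measure the lost photons in a basis chosen below. This decomposes the final state of Alice and Bob into pure states, without changing its average.

Condition on the history up to the output of some receiver. Alice's reduced state $\rho$ then has rank at most $2^n$. If its rank is one, $f$ is zero from then on.

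Otherwise, the next stage consists of an encoder, a link and a receiver, with Kraus operators $M_y$. Write $G^y=M_y^\dagger M_y$ in the Schmidt basis. After outcome $y$, Alice's unnormalized state has entries

$$A^y_{ij}=\sqrt{\lambda_i\lambda_j}\,G^y_{ji}.$$

Denote the leading $2\times2$ block of a matrix by the subscript $[2]$. Pinching cannot decrease the concave, unitarily invariant function ${\rm tr}\sqrt A$. Therefore

$${\rm tr}\sqrt A\le{\rm tr}\sqrt{A_{[2]}}+\sum_{j\ge3}\sqrt{A_{jj}},\qquad{\rm tr}\sqrt{A_{[2]}}\le\sqrt{A_{11}}+\sqrt{A_{22}} .$$

Using $({\rm tr}\sqrt{A_{[2]}})^2=A_{11}+A_{22}+2\sqrt{\det A_{[2]}}$, we obtain

$$f(A)\le2\sqrt{\det A_{[2]}}+2\sum_{i<j,\ (i,j)\ne(1,2)}\sqrt{A_{ii}A_{jj}} .$$

The Cauchy–Schwarz inequality gives $\sum_y\sqrt{G^y_{ii}G^y_{jj}}\le1$. Summing over outcomes,

$$\sum_yf(A^y)\le f(\rho)-2\sqrt{\lambda_1\lambda_2}\,(1-\chi),\qquad\chi=\sum_y\sqrt{\det G^y_{[2]}} .\tag{13}$$

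To bound $\chi$, feed the stage with half of a Bell pair between $\mathsf R$ and the span of the first two Schmidt vectors. Suppose that outcome $y$ has probability $p_y$ and leaves $\mathsf R$ with Bloch vector $\mathbf r_y$. Then $\sqrt{\det G^y_{[2]}}=p_y\sqrt{1-|\mathbf r_y|^2}$, so

$$1-\chi\ge\tfrac12\,\mathbb E|\mathbf r_y|^2 .$$

Condition on the encoder's Kraus indices, and take $J$ and $\theta$ as in Appendix B.3. Expand $X^J=\frac12\sum_{k=1}^3\sigma_k\otimes V_k$, where $V_k={\rm tr}_{\mathsf R}[(\sigma_k\otimes I)\psi_{\mathsf RJ}]$. For some $k$ we have $\|V_k\|_1\ge\theta/3$.

Whenever all of $J$ is lost, measure it in an eigenbasis of this $V_k$. Measure all other lost photons in any basis. Conditioned on the loss of $J$, the $k$th Bloch component then has mean absolute value at least $\theta/3$. By convexity, conditioning on further outcomes cannot lower this mean. Hence

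$$\mathbb E|\mathbf r_y|^2\ge\min_\psi\mu^{|J|}\theta^2/9\ge\mu^{2d}/144,$$

and $1-\chi\ge\mu^{2d}/288$.

Since $\sqrt{\lambda_1\lambda_2}\ge4^{-n}f(\rho)$, Eq. (13) shows that each stage multiplies the mean of $f$ by at most $1-\mu^{2d}/(144\cdot4^n)$. After the first receiver $f<2^n$, and $m$ stages follow.

The entropy of entanglement of a pure state is at most its Rényi entropy of order $1/2$, which is $\log_2(1+f)\le f/\ln2$. The distillable key is at most the relative entropy of entanglement [22], and therefore at most the mean entanglement of any pure-state decomposition. We conclude that

$$K\le\frac{2^n}{\ln2}\exp\!\Big(-\frac{m\,\mu^{2d}}{144\cdot4^n}\Big),\qquad D=2^{n+1}.\tag{14}$$

### C.2 Proof of Theorem 2

Put $x=L_0/L_{\rm att}$. Equation (2) gives $R_{\rm eff}\le2xK/(Nt_P)$.

The Schmidt rank bound gives $K\le n$. At least one photon must survive the link after the first node, so also $K\le nNe^{-x}$. Therefore $R_{\rm eff}\le2nxe^{-x}/t_P$, which proves Eq. (7) if $x\ge3\ln\Lambda$ or $2^n\ge\Lambda$.

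Assume now that $x<3\ln\Lambda$ and $2^n<\Lambda$. For large $\Lambda$ we then have $\ln m\ge\Lambda/2$. If $N\ge\Lambda^2$, the bound $K\le n$ proves Eq. (7). If $N<\Lambda^2$, then $g=O(\ln\Lambda)$, and two cases remain.

- If $\mu^{2d}\ge m^{-1/2}$, Eq. (14) gives $K\le(\Lambda/\ln2)\exp[-e^{\Lambda/4}/(144\Lambda^2)]$, which is more than sufficient.
- Otherwise $d>\Lambda/[8\ln(1/\mu)]$. Equation (5) then gives $N=\Omega(\Lambda^2/(4^n\ln\Lambda))$. Inserting this and $K\le n$ into $R_{\rm eff}\le2xK/(Nt_P)$ yields Eq. (7). ∎

The same proof covers an RGS-type chain whose sources emit their left half before their right half. The emission of the left half, its fiber and the measurement station together form a receiver, whose output is the source's register. The emission of the right half is the encoder. The only change is that $e^{-x}$ becomes $e^{-x/2}$, which affects the constants. For the opposite emission order, exchange Alice and Bob.

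## Appendix D: Construction and analysis of the four-level repeater

### D.1 Generation and reception

A level-1 block encodes $\alpha_0|0\rangle+\alpha_1|1\rangle$ as $\alpha_0|0\rangle^{\otimes k_1}+\alpha_1|1\rangle^{\otimes k_1}$. For $j=2,3,4$, a level-$j$ block applies the same map with length $k_j$. It then applies a Hadamard gate to each output and encodes each output as a level-$(j-1)$ block. There are $N=k_1k_2k_3k_4$ photons.

*Sending.* Use qubits $q_1,\dots,q_4$, where $q_1$ is the emitter. To send a level-1 block from $q_1$, emit $k_1$ photons that copy its computational-basis value. To send a level-$j$ block from $q_j$, repeat the following $k_j$ times: reset $q_{j-1}$, apply a CNOT from $q_j$ to $q_{j-1}$, apply a Hadamard gate to $q_{j-1}$, and send a level-$(j-1)$ block from it.

At the end of each block, measure $q_j$ in the $\sigma_X$ basis. This leaves a known Pauli byproduct, which is forwarded classically.

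*Receiving.* Use qubits $a_0,\dots,a_4$, where $a_0$ is the emitter. Each photon is stored in $a_0$ by heralded transfer. If the herald is absent, $a_0$ is randomized and the loss is recorded.

To decode a level-$j$ block, decode its parts one after another into $a_{j-1}$, undoing the Hadamard gate when $j\ge2$. Move the first part into $a_j$. For each later part, apply a CNOT from $a_j$ to $a_{j-1}$ and measure $a_{j-1}$ in the $\sigma_Z$ basis.

The decoded qubit ends in $a_4$, which serves as $q_4$ for sending. Five qubits therefore suffice. There are at most $4N$ blocks, and each block or photon needs a bounded number of operations. Thus receiving and sending together take a time $T\le\tau N$.

### D.2 Logical error probability

For an error bit $\xi$ with classical side information $y$, define

$$B=2\sum_y\sqrt{P(0,y)P(1,y)}.$$

The best estimate of $\xi$ fails with probability at most $B/2$. For a photon, the side information is the loss flag. A lost photon has a uniformly random Pauli error, so both its bit flip and its phase flip have $B\le z$.

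Decoding a repetition code leaves the bit flip of the first part on the output, and reveals its parity with the bit flip of each other part. It also leaves the sum of all the phase flips on the output. For $k$ independent parts, each with parameter $B$, the two operations obey the rules familiar from polar codes [23]:

$$B_{\rm bit}=B^k,\qquad B_{\rm phase}\le1-(1-B)^k\le kB.\tag{15}$$

The first rule holds because the defining sum factorizes. For the second, fix the side information of two bits, and let $a$ and $b$ be their conditional parameters. Their biases multiply, so their parity has parameter

$$\sqrt{a^2+b^2-a^2b^2}\le a+b-ab.$$

Averaging and induction give Eq. (15). We estimate the two error types separately and use a union bound, so their correlation on a single photon does not matter.

Let $u$ and $v$ be the parameters descending from photonic bit flips and phase flips. The Hadamard gates exchange the two rules at successive levels. For a large integer $s$, choose

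$$k_1=\Big\lceil\frac{\ln(4e\ln s)}{\ln[(1-z)/z]}\Big\rceil,\quad k_2=\Big\lceil\frac{2\ln s}{(1-z)^{k_1}}\Big\rceil,\quad k_3=s,\quad k_4=\Big\lceil\frac s{\ln s}\Big\rceil.$$

Equation (15) gives the following upper bounds.

| After level | $u$ | $v$ |
|---|---|---|
| 1 | $z^{k_1}$ | $1-(1-z)^{k_1}$ |
| 2 | $k_2z^{k_1}\le4(\ln s)\,[z/(1-z)]^{k_1}\le e^{-1}$ | $\exp[-k_2(1-z)^{k_1}]\le s^{-2}$ |
| 3 | $e^{-s}$ | $s^{-1}$ |
| 4 | $se^{-s}$ | $e^{-s}$ |

Each hop is therefore a Pauli channel with error probability at most $se^{-s}$. Since $(1-z)^{-k_1}\le2(4e\ln s)^\kappa$, the number of photons is

$$N=O\big(s^2(\ln s)^\kappa\ln\ln s\big).$$

Take $s=\lceil2\Lambda\rceil$. At fixed spacing, the end-to-end error is at most $(m+1)se^{-s}=O(\Lambda e^{-\Lambda})$. No round is discarded, so $K\to1$. Substituting $n=5$ and $T\le\tau N$ into Eq. (2) proves Theorem 3. ∎

## Appendix E: Calculation of the rates at 1000 km

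We use the values of Ref. [5]:

- $L_{\rm att}=20$ km, $\mu_{\rm coup}=0.05$ and $\varepsilon_{\rm depol}=5\times10^{-5}$;
- $\beta=500$, $t_P=1/\gamma$, $t_H=100$ ps, $t_M=10t_P$ and $t_{\rm CZ}=100$ ns.

As there, we neglect the latency of classical feed-forward.

*Code and receiver.* Up to Hadamard gates on its leaves, the tree $\{20,5\}$ encodes a qubit into the states $(|0\rangle^{\otimes6}\pm|1\rangle^{\otimes6})^{\otimes20}$. All measurement bases below refer to this form. Only the first photon of each block needs a long wavepacket.

Until a block has been accepted, the receiver tries to store the first photon of each block.

1. If that photon is lost, the receiver measures the rest of the block in $\sigma_Z$.
2. If it is stored, the receiver measures the following photons in $\sigma_X$. If all five arrive, the block is accepted.
3. At the first missing photon, the receiver instead measures the stored qubit and the remaining photons of the block in $\sigma_Z$.

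After acceptance, all later photons are measured in $\sigma_Z$.

The value of each other block is the majority of its $\sigma_Z$ outcomes, with ties broken at random. Once these values are known, the stored qubit is the logical qubit up to a known Pauli operator. The hop therefore succeeds exactly when some block is intact and no block is entirely lost. These are also the conditions for the loss pattern to be correctable.

*Generation time.* In the ancilla scheme, one spin–spin gate attaches each block to the root, and the long photon is emitted first. No delay line is needed. Including the final Bell measurement,

$$T\le20\,[t_{\rm CZ}+(\beta+5)t_P+2t_H+t_M]+t_{\rm CZ}+2(t_H+t_M).$$

The three qubits are the root, the emitter and the receiving spin.

In the feedback scheme, we use the generation sequence of Ref. [5] with its 40 time slots padded to equal length:

$$T=40\,[(\beta+5)t_P+t_H+t_M].$$

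As in that reference, the Bell measurement is not charged. The three qubits are the emitter and two receiving spins, which are used alternately so that one can be reset while the other is active. At $\gamma/2\pi=100$ GHz, the feedback and delay lines are each shorter than 6 m. They add less than 20 m to any photon's path.

*Success probability.* With 333 hops and 20 m of extra fiber, Eq. (3) gives $\mu<0.184$. By discarding photons at random, the receiver can make $\mu=0.184$ exactly. Put $\eta=1-\mu$. Then

$$P_1\ge1-20\mu^6-(1-\eta^6)^{20}>1-1.691\times10^{-3},\qquad P_{\rm succ}=P_1^{333}>0.569 .$$

*Errors.* The logical phase flip of a hop is the parity of six independent flips in the accepted block. A logical bit flip comes from the stored photon or from a wrong majority. A majority of one or two outcomes is wrong with probability $p$, and a majority of three to six outcomes with probability at most $3p^2$.

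Let $Y_k$ be binomial with parameters $(k,\eta)$. Split according to the position $j$ of the first loss. A block examined before acceptance is rejected with only one or two outcomes with probability

$$\pi_1=\mu\Pr[1\le Y_5\le2]+\mu\sum_{j=2}^6\eta^{j-1}\Pr[Y_{6-j}\le1]<0.205 .$$

For a block after acceptance, the corresponding probability is $\pi_2=\Pr[1\le Y_6\le2]<0.0125$.

On average, at most $\eta^{-6}$ blocks are examined up to acceptance. Conditioned on success, the mean number of blocks with one or two outcomes is thus at most

$$(\pi_1\eta^{-6}+19\pi_2)/P_1<0.94 .$$

For $p\le10^{-4}$, the bit-flip probability per hop is at most $1.94p+57p^2<1.95p$. The end-to-end error rates therefore satisfy

$$e_{\rm phase}=\tfrac12\big[1-(1-2p)^{1998}\big],\qquad e_{\rm bit}\le\tfrac12\big[1-(1-3.9p)^{333}\big].$$

The six-state secret fraction of a Pauli channel is one minus the entropy of its error distribution [24]. Reference [5] uses this formula for symmetric noise. Our noise is biased, and subadditivity gives

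$$r\ge1-h_2(e_{\rm phase})-h_2(e_{\rm bit}),$$

where $h_2$ is the binary entropy. Equation (4) with $N=120$ gives the following values, in the order of Table 1.

| Row | $p$ at most | $e_{\rm phase}$ at most | $e_{\rm bit}$ at most | $r$ at least |
|---|---|---|---|---|
| 1 | $3.43\times10^{-5}$ | 0.0641 | 0.0218 | 0.50 |
| 2 | $7.17\times10^{-5}$ | 0.1246 | 0.0445 | 0.19 |
| 3, 4 | $3.34\times10^{-5}$ | 0.0625 | 0.0213 | 0.51 |

Finally, Eq. (2) gives

$$R_{\rm eff}\ge\frac{0.569\,r}{T}\cdot\frac{50}{332\times3},$$

which yields the rates in Table 1.
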